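\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\db}{\bar d}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}

\title{The Sharp Spectral Gap of Random Graphs with Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a simple graph drawn uniformly among those with degrees $d_1,\dots,d_n$, we show that the largest nontrivial eigenvalue of the normalized adjacency matrix equals $(2+o(1))/\sqrt{\db}$ in probability, where $\db$ is the average degree. The only assumptions are $\dmin^2\gg\db\log n$ and $\dmax\ll n^{1/2}\db^{\,1/4}$; the shape of the degree sequence is arbitrary. Examples show that the first condition is of the right order and that the second is sharp up to a logarithmic factor. The proof splits the vertices into random cells. Inside each cell the degree constraints form a multivariate hypergeometric ensemble, which is decoupled at a cost $1+o(1)$ by a coupling due to Rohde. The corresponding upper bound is obtained for bipartite graphs.
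\end{abstract}

\section{Introduction}

Given a graphical sequence $d=(d_1,\dots,d_n)$ of positive integers, let $G$ be uniformly distributed on the simple graphs with these degrees, and let $A$ be its adjacency matrix. Put $M=\sum_jd_j$ and $\db=M/n$. For a vector $w$ of positive weights we write
$$
X^{(w)}=\diag(w)^{-1/2}X\diag(w)^{-1/2},\qquad \|f\|_w^2=\sum_jw_jf_j^2 .
$$
The normalized adjacency matrix $A^{(d)}$ has eigenvalues $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$. Our aim is to find the first order asymptotics of
\begin{equation}\label{lam}
\lambda=\max_{i\ge2}|\lambda_i|=\sup_{\|f\|_d\le1}\big|f^\top\big(A-dd^\top/M\big)f\big| ,
\end{equation}
the quantity that governs expansion and the relaxation time of the random walk on $G$.

For regular graphs the answer is known. Friedman (2008) proved Alon's conjecture for fixed degree. For growing degree, the order of magnitude was found by Broder, Frieze, Suen and Upfal (1999), Cook, Goldstein and Johnson (2018) and Tikhomirov and Youssef (2019). The exact constant, conjectured by Vu (2008), follows from Bauerschmidt, Huang, Knowles and Yau (2020), Sarid (2023) and He (2024).

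For irregular degrees, sharp results concern models with independent edges. If the $d_j$ are only \emph{expected} degrees and $\dmin\gg\sqrt{\db}\log^3n$, then $\lambda=(2+o(1))/\sqrt{\db}$ by a theorem of Chung, Lu and Vu (2004). Whether this persists when the degrees are prescribed exactly has, to our knowledge, remained open. The closest results known to us are the bound $O(1/\sqrt{\db})$ of Broder et al.\ (1999), which requires $\dmax=O(\dmin)$ and $\dmax=o(\sqrt n)$, and the limit law for the bulk of the adjacency spectrum of Dembo, Lubetzky and Zhang (2021), which does not exclude outliers. The usual transfer arguments do not apply. The configuration model is simple with too small a probability, and sandwiching in the sense of Kim and Vu (2004) handles monotone properties, whereas (\ref{lam}) is not monotone.

We answer the question affirmatively under the conditions
\begin{equation*}
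\text{(A)}\quad \frac{\dmin^2}{\db\,\log n}\to\infty,\qquad\qquad
\text{(B)}\quad \frac{\dmax}{n^{1/2}\,\db^{\,1/4}}\to0 .
\end{equation*}
They allow heavy-tailed sequences with degrees beyond $\sqrt n$. We also show that the statement becomes false slightly outside either condition.

The main tool comes from the theory of two-sample permutation tests. Rohde (2009), who credits a contribution of L.~D\"umbgen, couples a uniformly distributed subset of fixed size with independent Bernoulli variables by changing a few randomly chosen labels. The conditional mean of the independent ensemble is then almost the constrained one. By Jensen's inequality, convex functions can be transferred from one to the other with a dilation that tends to one. This extends the comparison of Hoeffding (1963) to arbitrary weights. Related couplings have been used for permutation statistics by Kim, Balakrishnan and Wasserman (2022). It matters here that the dilation tends to one: a comparison with an unspecified universal constant, as in van Handel (2025), would lose the number $2$.

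The uniform graph is not itself an ensemble of this kind. Our observation is that it becomes a product of such ensembles once the vertices are grouped into cells and a few edges are frozen. The graph then resembles a random lift of its quotient, as in Bilu and Linial (2006). If the cells are chosen at random, an extremal eigenvector is almost orthogonal to everything that the quotient can see.

Section 2 describes the construction and states the decoupling inequality. The main theorem and the examples showing its sharpness are in Section 3. Section 4 gives an application to community detection, and Section 5 treats bipartite graphs. All proofs are collected in Section 6. Limits are taken as $n\to\infty$.

\section{Decoupling the degree constraints}

\subsection{Local ensembles}
Consider a partition of the vertices into cells $g,h,\dots$, independent of $G$. Call an edge \emph{free} if it joins two different cells and is the only edge between them. All other edges are \emph{frozen}. This splits the adjacency matrix as $A=A'+A''$ and the degrees as $d=d'+d''$, with one prime for free edges and two for frozen ones. Put
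$$
\vol(S)=\sum_{j\in S}d_j,\qquad D'_g=\sum_{j\in g}d'_j,\qquad D''_g=\sum_{j\in g}d''_j .
$$
Let $Q$ be the simple graph on the cells in which $g$ and $h$ are adjacent if a free edge joins them. The cell $g$ has $D_g'$ neighbors in $Q$. For each such neighbor $h$, let $x_g(h)\in g$ be the endpoint in $g$ of the corresponding free edge. Finally, let $\FF$ be the $\sigma$-field generated by the partition, $A''$ and $Q$.

\begin{lemma}\label{lem:unif}
Conditional on $\FF$, the maps $x_g$ are independent, and $x_g$ is uniformly distributed on the maps that take each value $j\in g$ exactly $d'_j$ times.
\end{lemma}

\subsection{Comparison with independent endpoints}
Suppose that $d'_{\min}\ge2$. Conditional on $\FF$, let the variables $z_g(h)\in g$ be independent with distribution $\pi_g(j)=d'_j/D'_g$. Let $Z$ be the adjacency matrix of the graph with the edges $\{z_g(h),z_h(g)\}$, $gh\in Q$.

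A vector $u$ is called \emph{centered} if $\sum_{j\in g}d'_ju_j=0$ for every cell $g$. For symmetric $X$ define
$$
\Lambda(X)=\sup\big\{|u^\top Xu|:\ u\text{ centered},\ \|u\|_{d'}\le1\big\}=\big\|\Pi X^{(d')}\Pi\big\| .
$$
Here $\Pi=\bigoplus_g\Pi_g$, and $\Pi_g$ is the orthogonal projection in $\mathbb R^g$ onto the complement of $(\sqrt{d'_j})_{j\in g}$.

\begin{proposition}[Decoupling inequality]\label{prop:dec}
Put $\eta=1/\big(2\sqrt{d'_{\min}}\big)$. For every convex nondecreasing function $\Psi$,
$$
\E\Big(\Psi\big(\Lambda(A')\big)\,\Big|\,\FF\Big)\le\E\Big(\Psi\big((1-2\eta)^{-2}\Lambda(Z)\big)\,\Big|\,\FF\Big).
$$
Moreover, conditional on $\FF$, the maps $x_g$ and $z_g$ can be coupled, independently for different cells, so that the event $x_g(h)\ne z_g(h)$ has probability at most $\eta$ given $x_g(h)$, and also given $z_g(h)$.
\end{proposition}

\paragraph{\sc Remark} The factor $(1-2\eta)^{-1}$ plays the role of Rohde's decoupling constant and is paid once for each end of an edge. It depends on the smallest degree but not on the size or the number of the cells.

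\subsection{The random partition}
Let $b\ge2$ be the number of cells and put
$$
D=M/b,\qquad \varepsilon=D^2/M .
$$
Order the vertices by decreasing degree and cut the list into consecutive \emph{strata} of length $b$, the last of which may be shorter. Each stratum is mapped to the $b$ cells by a uniformly distributed injection, independently of the other strata and of $G$.

Conditions (A) and (B) imply $\log n\ll\dmin\le\db\ll n^{2/3}$. Hence $\dmax$ and $\sqrt{\db}\log^2n$ are both $o(n^{1/2}\db^{\,1/4})$, and $b$ can be chosen such that
\begin{equation}\label{par}
\dmax=o(D),\qquad \sqrt{\db}\,\log^2n=o(D),\qquad \varepsilon=o\big(\db^{\,-1/2}\big).
\end{equation}
In particular $b=o(n)$. We keep this choice throughout.

\section{Asymptotics of the spectrum}

\begin{theorem}[Sharp spectral gap]\label{thm:main}
Assume {\rm(A)} and {\rm(B)}. Then, in probability,
$$
\sqrt{\db}\,\lambda_2\to2\qquad\text{and}\qquad\sqrt{\db}\,\lambda_n\to-2 ,
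$$
and the empirical spectral distribution of $\sqrt{\db}\,A^{(d)}$ converges weakly to the semicircle law on $[-2,2]$.
\end{theorem}

\paragraph{\sc Remark} For $d$-regular graphs the assumptions read $\log n\ll d\ll n^{2/3}$, and we recover the known solution of Vu's conjecture in this range. In the regular case the conjecture holds beyond this range. For irregular sequences both restrictions are real, as the next result shows.

\begin{proposition}[Sharpness of the conditions]\label{prop:sharp}
Let $n$ be a multiple of $4$.

{\rm(i)} Let half of the degrees equal $a=\lfloor(\log n)/10\rfloor$ and the others $9a$. Then {\rm(B)} holds and $\dmin^2/\db\sim(\log n)/50$, but $\sqrt{\db}\,\lambda\ge\sqrt5-o(1)$ with probability tending to one.

{\rm(ii)} Let half of the degrees equal $a$ and the others $2a$, where $n^{2/3}(\log n)^{1/3}\ll a\ll n$. Then {\rm(A)} holds, but $\lambda\ge a/(20n)$ with probability tending to one. In particular $\sqrt{\db}\,\lambda\to\infty$.
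\end{proposition}

For the sequences in (ii), condition (B) reads $a\ll n^{2/3}$. The outlier in (i) comes from an atypical star, as in sparse graphs with independent edges (Benaych-Georges, Bordenave and Knowles 2019). The outlier in (ii) comes from the exclusion of multiple edges.

\section{Application to community detection}
In the $\beta$-model, edges appear independently with probabilities $w_jw_k/(1+w_jw_k)$ for unknown weights $w_j>0$. The probability of a graph depends only on its degrees, so conditioning on the degrees removes the weights and yields the uniform distribution. Suppose the observed degrees satisfy (A) and (B) in probability. By Theorem \ref{thm:main}, for fixed $\gamma>0$, the test that rejects the model when $\sqrt{\db}\,\lambda>2+\gamma$ has asymptotic level zero. It needs no estimate of the weights, and the constant $2$ cannot be lowered.

The modularity of any partition $S_1,\dots,S_r$ of the vertices satisfies, by (\ref{lam}),
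$$
\frac1M\sum_{i=1}^r1_{S_i}^\top\big(A-dd^\top/M\big)1_{S_i}\le\frac{\lambda}{M}\sum_{i=1}^r\vol(S_i)=\lambda .
$$
So the test detects every partition with modularity above $(2+\gamma)/\sqrt{\db}$. Under the null model, with probability tending to one, no such partition exists.

\section{The bipartite case}
Let $G$ now be uniformly distributed on the simple bipartite graphs with given degrees on two fixed sides $V_1$ and $V_2$. Let $m=M/2$ be the number of edges and $\db_i=m/|V_i|$. The numbers $n$, $\db$, $\dmin$ and $\dmax$ refer to the whole graph. Denote by $s_2$ the second largest singular value of the $V_1\times V_2$ block of $A^{(d)}$.

\begin{theorem}\label{thm:bip}
Under {\rm(A)} and {\rm(B)}, $\ s_2\le(1+o_P(1))\big(\db_1^{\,-1/2}+\db_2^{\,-1/2}\big)$.
\end{theorem}

For a biregular graph with degrees $r_1\ge r_2\gg\log n$ and $r_1^2\sqrt{r_2}\ll m$, the second eigenvalue of $A$ is therefore at most $(1+o_P(1))(\sqrt{r_1}+\sqrt{r_2})$. The sharp bound for fixed degrees is due to Brito, Dumitriu and Harris (2022). For growing degrees, Zhu (2023) obtained the order $O(\sqrt{r_1})$.

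\section{Proofs and auxiliary results}

\subsection{The decoupling inequality}

\paragraph{\sc Proof of Lemma \ref{lem:unif}}
Fix the partition, $A''$ and $Q$. Any family $(x_g)$ with the stated multiplicities defines one edge for each pair $gh\in Q$. No frozen edge joins such a pair of cells. Together with the frozen edges we therefore get a simple graph with degrees $d$, and it has the same $A''$ and $Q$. This is a bijection between the families $(x_g)$ and the graphs compatible with the conditioning. The conditional law of $G$ is uniform on these graphs. \hfill$\square$

\paragraph{\sc Proof of Proposition \ref{prop:dec}}
We work conditional on $\FF$ and use Rohde's construction with several labels instead of two. Fix a cell $g$. Let $(S_j)_{j\in g}$ be multinomial with parameters $D'_g$ and $\pi_g$, independent of $x_g$. For each $j$, erase the label at $(d'_j-S_j)_+$ indices chosen uniformly among those with $x_g(h)=j$. Then distribute $(S_j-d_j')_+$ copies of each label $j$ uniformly over the erased indices. Call the result $z_g$, and do this independently in all cells.

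The procedure commutes with permutations of the indices. Given $(S_j)$, the map $z_g$ is therefore uniform among those with multiplicities $(S_j)$. Hence its values are independent with law $\pi_g$. By the same symmetry,
$$
\Prob\big(z_g(h)=k\,\big|\,x_g\big)=K_g\big(x_g(h),k\big)
$$
for a stochastic matrix $K_g$ that does not depend on $x_g$ or $h$. Since $x_g(h)$ and $z_g(h)$ both have law $\pi_g$, we have $\pi_gK_g=\pi_g$. Furthermore
$$
1-K_g(j,j)=\frac{\E(d'_j-S_j)_+}{d'_j}=\frac{\E|S_j-d'_j|}{2d'_j}\le\frac1{2\sqrt{d'_j}}\le\eta .
$$
By stationarity, $K_g(j,j)$ is also the probability of $x_g(h)=j$ given $z_g(h)=j$. This proves the assertion about the coupling.

It follows that $K_g=(1-\eta)I+\eta\widetilde K_g$, where $\widetilde K_g$ is stochastic with stationary law $\pi_g$ and thus a contraction on $L^2(\pi_g)$. So $K=\bigoplus_gK_g$ maps the space of centered vectors onto itself, and its inverse has norm at most $(1-2\eta)^{-1}$ for $\|\cdot\|_{d'}$. The two ends of a free edge lie in different cells, whence
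$$
\E\big(u^\top Zu\,\big|\,(x_g)_g\big)=2\sum_{gh\in Q}(Ku)_{x_g(h)}(Ku)_{x_h(g)}=(Ku)^\top A'(Ku).
$$
Writing an arbitrary centered vector as $Ku$, we obtain
$$
\Lambda(A')\le(1-2\eta)^{-2}\,\E\big(\Lambda(Z)\,\big|\,(x_g)_g\big).
$$
Jensen's inequality completes the proof. \hfill$\square$

\subsection{Auxiliary results}
In this subsection (A), (B) and (\ref{par}) are in force and $n$ is large.

\begin{lemma}[The partition]\label{lem:part}
{\rm(a)} Every cell satisfies $\big||g|-n/b\big|\le1$ and $|\vol(g)-D|\le\dmax$.

{\rm(b)} If $\sum_jy_j=0$, then $\E\sum_g\big(\sum_{j\in g}y_j\big)^2\le\sum_jy_j^2$.

{\rm(c)} Conditional on $G$, each edge is frozen with probability at most $5\varepsilon$.
\end{lemma}

\paragraph{\sc Proof}
(a) Fill up the last stratum with vertices of degree zero. Two volumes differ by at most the sum of the ranges of the degrees within the strata. This sum is at most $\dmax$, because the strata are ordered.

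(b) Two distinct vertices share a cell with probability $1/b$ if they lie in different strata, and never otherwise. So the expectation equals $\sum_jy_j^2-b^{-1}\sum_T(\sum_{j\in T}y_j)^2$, where $T$ runs over the strata.

(c) If the edge $jk$ is frozen, one of the following events occurs.
\begin{itemize}
\item The vertices $j$ and $k$ share a cell. This has probability at most $1/b$.
\item Another neighbor of $j$ shares a cell with $k$, or vice versa. This has probability at most $2\dmax/b$.
\item For some ordered edge $(j',k')$ disjoint from $jk$, the vertex $j'$ shares a cell with $j$, and $k'$ with $k$.
\end{itemize}
In the last case we may assume that $j,j'$ lie in different strata, and likewise $k,k'$. Given the cells of $j$ and $j'$, those of $k$ and $k'$ are then independent, and each is uniform on at least $b-1$ cells. So this event has probability at most $M/(b(b-1))$. Since $\varepsilon=D/b=M/b^2$, the three bounds add up to at most $5\varepsilon$. \hfill$\square$

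\begin{lemma}[Frozen degrees]\label{lem:frozen}
Let $\EE\in\FF$ be the event that
$$
\sum_{j\in S}d''_j\le108\,\varepsilon\vol(S)+6\log n
$$
whenever $S$ is a single vertex or a cell. Then $\Prob(\EE)\ge1-2/n$.
\end{lemma}

\paragraph{\sc Proof}
Fix the partition and put $q_{jk}=2d_jd_k/M$. We first show that
\begin{equation}\label{spread}
\Prob(F\subset G)\le\prod_{jk\in F}q_{jk}\qquad\text{for every set $F$ of at most $2D$ pairs,}
\end{equation}
by the switching argument of McKay (1981). Let $|F|<2D$ and $jk\notin F$, and take a graph containing $F\cup\{jk\}$. Choose an ordered edge $(v,w)$ outside $F$ such that $v$ is neither equal nor adjacent to $j$, and $w$ is neither equal nor adjacent to $k$. There are at least $M-4D-2\dmax(\dmax+1)\ge M/2$ choices. Replacing $jk,vw$ by $jv,kw$ gives a simple graph with the same degrees that contains $F$. Each such graph arises in at most $d_jd_k$ ways. Hence $\Prob(F\cup\{jk\}\subset G)\le q_{jk}\Prob(F\subset G)$, and (\ref{spread}) follows by induction.

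Now let $S$ be a subset of a cell $g$. Call a set $F$ of pairs \emph{admissible} if all its pairs meet $g$ and the following holds:
\begin{itemize}
\item every pair of $F$ inside $g$ meets $S$;
\item for each $h\ne g$, the part of $F$ between $g$ and $h$ is either empty, or has at least two pairs and contains one that meets $S$.
\end{itemize}
Suppose $G$ has $r$ edges between $g$ and $h$, of which $s$ meet $S$. They have $1+2^r-2^{r-s}-s$ admissible subsets, and this number is at least $2^{s/2}$ if $r\ge2$. An edge inside $g$ that meets $S$ doubles the number of admissible sets and adds at most $2$ to $\sum_{j\in S}d_j''$. So $G$ contains at least $2^{\sum_{j\in S}d''_j/2}$ admissible sets, each of size at most $\vol(g)\le2D$.

Write $q(S,h)=2\vol(S)\vol(h)/M$. Then $q(g,h)\le8\varepsilon\le1$, $\sum_hq(S,h)\le2\vol(S)$ and $q(S,g)\le4\varepsilon\vol(S)$. By (\ref{spread}),
$$
\E\,2^{\sum_{j\in S}d''_j/2}\le e^{q(S,g)}\prod_{h\ne g}\Big(1+q(S,h)\big(e^{q(g,h)}-1\big)\Big)\le e^{36\varepsilon\vol(S)} .
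$$
As $(\log2)/2>1/3$, Markov's inequality shows that the asserted bound fails for $S$ with probability at most $n^{-2}$. There are at most $2n$ sets $S$ to consider. \hfill$\square$

\medskip
By (A), (\ref{par}) and Lemma \ref{lem:part}(a), the following relations hold on $\EE$, uniformly in $j$ and $g$:
\begin{equation}\label{onE}
d'_j\sim d_j,\qquad D'_g\sim D,\qquad \frac{|g|}{D'_g}\sim\frac1{\db},\qquad
\rho:=\max_g\frac{D''_g}{D'_g}=o\big(\db^{\,-1/2}\big).
\end{equation}

We use the following published bound, which refines one of Bandeira and van Handel (2016).

\begin{theorem}[Lata{\l}a, van Handel and Youssef 2018, Theorems 4.8 and 4.9]\label{thm:LHY}
Let $X$ be a symmetric matrix of order at most $n$ whose entries on and above the diagonal are independent, centered and bounded by $R$ in absolute value. If $\sum_l\E X_{jl}^2\le\sigma^2$ for all $j$, then for every integer $k\ge1$,
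$$
\big(\E\tr X^{2k}\big)^{1/2k}\le n^{1/k}\big(2\sigma+C\sqrt k\,R\big)
$$
with a universal constant $C$. If $X$ is the symmetric dilation of a rectangular matrix whose variances have row sums at most $\sigma_1^2$ and column sums at most $\sigma_2^2$, then $2\sigma$ may be replaced by $\sigma_1+\sigma_2$.
\end{theorem}

The entries of $Z$ that belong to one pair of cells are dependent, so this theorem does not apply directly. The next lemma removes the dependence. By (A) we can fix integers $k=k_n$ with
\begin{equation}\label{kk}
k/\log n\to\infty,\qquad k\,\db/\dmin^2\to0,\qquad k\le(\log n)^{4/3}.
\end{equation}

\begin{lemma}[The decoupled model]\label{lem:ind}
Uniformly on $\EE$, $\ \E\big(\Lambda(Z)^{2k}\,\big|\,\FF\big)^{1/2k}\le(2+o(1))/\sqrt{\db}$.
\end{lemma}

\paragraph{\sc Proof}
All expectations are conditional on $\FF$. The quadratic form of $\E Z$ vanishes on centered vectors. Hence $\Lambda(Z)\le\|Y\|$ for $Y=(Z-\E Z)^{(d')}$.

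For $0<s\le R^2$, let $B(s,R)$ denote the centered random variable with the two values $2R$ and $-s/(2R)$. Its variance is $s$. With $v=s/(4R^2)\le1/4$, its moments satisfy
\begin{equation}\label{two}
\E\,B(s,R)^a=s(2R)^{a-2}\sum_{i=0}^{a-2}(-v)^i\ge sR^{a-2},\qquad a\ge2 .
\end{equation}

Fix $gh\in Q$. The block $(Z_\alpha)_{\alpha\in g\times h}$ contains a single one, which lies at $\alpha=(j,l)$ with probability $p_\alpha=d'_jd'_l/(D'_gD'_h)$. Let the $B_\alpha$ be independent with the law of $B(p_\alpha,1)$, and put $\zeta_{gh}=\sum_{\alpha\in g\times h}B_\alpha$. We claim that for all $\alpha_1,\dots,\alpha_a\in g\times h$, not necessarily distinct,
\begin{equation}\label{dom}
\Big|\E\prod_{t=1}^a\big(Z_{\alpha_t}-p_{\alpha_t}\big)\Big|\le\E\prod_{t=1}^a\big(B_{\alpha_t}+p_{\alpha_t}\zeta_{gh}\big).
\end{equation}
For $a=1$ both sides vanish. For $a\ge2$ put $c_t(\alpha)=1\{\alpha_t=\alpha\}+p_{\alpha_t}$. Summing over the position of the one bounds the left side by $\sum_\alpha p_\alpha\prod_tc_t(\alpha)$. The right side equals $\E\prod_t\sum_\alpha c_t(\alpha)B_\alpha$. In its expansion all terms are nonnegative. Those in which every factor uses the same $\alpha$ contribute $\sum_\alpha\E B_\alpha^a\prod_tc_t(\alpha)$. Now (\ref{two}) gives (\ref{dom}).

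Take these variables independently for all $gh\in Q$. Define symmetric matrices $W$ and $\overline W$, vanishing outside the blocks of $Q$, by
$$
W_{jl}=\frac{B_{(j,l)}}{\sqrt{d'_jd'_l}},\qquad
\overline W_{jl}=\frac{\sqrt{d'_jd'_l}}{D'_gD'_h}\,\zeta_{gh},\qquad j\in g,\ l\in h .
$$
The trace of a matrix power is a polynomial in the entries with nonnegative coefficients, and different blocks are independent. So (\ref{dom}) and the triangle inequality yield
$$
\big(\E\tr Y^{2k}\big)^{1/2k}\le\big(\E\tr(W+\overline W)^{2k}\big)^{1/2k}
\le\big(\E\tr W^{2k}\big)^{1/2k}+\big(\E\tr\overline W^{2k}\big)^{1/2k}.
$$

The entries of $W$ are independent and bounded by $2/d'_{\min}$. For $j\in g$, (\ref{onE}) gives
\begin{equation}\label{rows}
\sum_l\E W_{jl}^2=\frac1{D'_g}\sum_{h:\,gh\in Q}\frac{|h|}{D'_h}\sim\frac1{\db}\,,
\end{equation}
because the sum has $D_g'$ terms. By Theorem \ref{thm:LHY} and (\ref{kk}), the contribution of $W$ is at most $(2+o(1))/\sqrt{\db}$.

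The nonzero eigenvalues of $\overline W$ are those of the $b\times b$ matrix with the independent entries $\zeta_{gh}/\sqrt{D'_gD'_h}$, $gh\in Q$. We have $\sum_\alpha\E B_\alpha^i\le2^{i-2}$ for $i\ge2$, and a set of $a\ge2$ elements has at most $a!\le2a^{a-2}$ partitions. Expanding the power over partitions without singletons gives
$$
0\le\E\,\zeta_{gh}^a\le2(2a)^{a-2}\le2(4k)^{a-2},\qquad 2\le a\le2k .
$$
By (\ref{two}), the expected trace can only increase when each $\zeta_{gh}$ is replaced by an independent copy of $B(2,4k)$. Theorem \ref{thm:LHY} then bounds the contribution of $\overline W$ by $O(D^{-1/2}+k^{3/2}/D)$. This is $o(\db^{\,-1/2})$ by (\ref{par}) and (\ref{kk}). \hfill$\square$

\subsection{Proofs of the main results}

\paragraph{\sc Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:frozen} we may restrict ourselves to the event $\EE$, on which $\eta\to0$.

\medskip\noindent
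{\sc I. (Upper bound)} Apply Proposition \ref{prop:dec} with $\Psi(t)=t_+^{2k}$. Together with Lemma \ref{lem:ind} and Markov's inequality it gives
\begin{equation}\label{free}
\Lambda(A')\le(2+o_P(1))/\sqrt{\db}.
\end{equation}
It remains to compare $\lambda$ with $\Lambda(A')$. Let $f$ attain the supremum in (\ref{lam}), with $\|f\|_d=1$ and $\sum_jd_jf_j=0$. We choose $f$ as a function of $G$ alone, so that it is independent of the partition. Let $\bar f$ be the vector that equals $\bar f_g=\sum_{j\in g}d'_jf_j/D'_g$ on the cell $g$. Then $u=f-\bar f$ is centered, and both $\|u\|_{d'}$ and $\|\bar f\|_{d'}$ are at most $\|f\|_{d'}\le1$.

The vector $\bar f$ is small. Writing $d'=d-d''$ and using the Cauchy--Schwarz inequality for the frozen part,
$$
\|\bar f\|_{d'}^2\le\frac2{\min_gD'_g}\sum_g\Big(\sum_{j\in g}d_jf_j\Big)^2+2\rho=O_P(\dmax/D)+2\rho ,
$$
where we applied Lemma \ref{lem:part}(b) to $y_j=d_jf_j$. Hence $\|\bar f\|_d=o_P(1)$, and (\ref{lam}) implies
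\begin{equation}\label{test}
\big|u^\top(A-dd^\top/M)u\big|\ge\lambda\big(1-2\|\bar f\|_d-\|\bar f\|_d^2\big)=(1-o_P(1))\,\lambda .
\end{equation}

Next put $\tau=\sum_jd''_ju_j^2$. By Lemma \ref{lem:part}(c), $\E(\sum_jd''_jf_j^2\,|\,G)\le5\varepsilon$. Also $\sum_gD''_g\bar f_g^2\le\rho\|\bar f\|_{d'}^2\le\rho$. Therefore
$$
\tau=O_P(\varepsilon+\rho)=o_P\big(\db^{\,-1/2}\big).
$$
We have $|u^\top A''u|\le\tau$. Since $u$ is centered, $d^\top u=\sum_jd''_ju_j$, so that $(d^\top u)^2/M\le\tau$ as well. The left side of (\ref{test}) is thus at most $\Lambda(A')+2\tau$. With (\ref{free}) we conclude that $\lambda\le(2+o_P(1))/\sqrt{\db}$.

\medskip\noindent
{\sc II. (Semicircle law for the decoupled model)} Condition on $\FF$. Fix a complex number $\omega$ with positive imaginary part, and let $F(X)=n^{-1}\tr(X-\omega)^{-1}$. Constants may depend on $\omega$. Write
$$
H=\sqrt{\db}\;\Pi Z^{(d')}\Pi=\sum_{gh\in Q}H_{gh},\qquad
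H_{gh}=\sqrt{\db}\,\big(\xi_{gh}\xi_{hg}^\top+\xi_{hg}\xi_{gh}^\top\big),
$$
where $\xi_{gh}=\Pi_ge_j/\sqrt{d'_j}$ for $j=z_g(h)$. The vectors $\xi_{gh}$ are independent, with mean zero and covariance $\Pi_g/D'_g$. In the Frobenius norm, (\ref{onE}) and (A) give
$$
\E\|H_{gh}\|_F^2=O(1/\db),\qquad \|H_{gh}\|_F\le\sqrt{2\db}/d'_{\min}=o(1),
$$
and there are at most $M/2$ summands. Resampling one summand changes $H$ by a matrix of rank at most four. The Efron--Stein inequality therefore shows that $F(H)$ has variance $O(1/n)$.

Now replace the $H_{gh}$ one at a time by independent Gaussian matrices $\Gamma_{gh}$ with the same covariance, as in Chatterjee (2006). The third derivative of $F$ in a direction $X$ is $O(\|X\|_F^3/n)$, and $\E\|\Gamma_{gh}\|_F^3=O(\db^{\,-3/2})$. Hence $\E F(H)-\E F(\Gamma)\to0$ for $\Gamma=\sum\Gamma_{gh}$.

Choose orthonormal bases of the ranges of the $\Pi_g$. In these bases $\Gamma$ is a matrix of order $n-b\sim n$ with independent centered Gaussian entries. Their variances $\db/(D'_gD'_h)$ tend to zero uniformly. As in (\ref{rows}), the row sums of the variances tend to one uniformly. In Wick's formula for a fixed moment, the tree-like pairings therefore give the corresponding semicircle moment in the limit. Every other pairing loses a free index and contributes at most a constant times the largest variance. So $F(H)$ converges in probability to the Stieltjes transform of the semicircle law.

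\medskip\noindent
{\sc III. (Return to the graph)} The function $F$ changes by $o(1)$ under perturbations of rank $o(n)$ or of Frobenius norm $o(\sqrt n)$. The matrices $H$ and $\sqrt{\db}\,Z^{(d')}$ differ by a matrix of rank at most $2b=o(n)$.

Use the coupling of Proposition \ref{prop:dec}. In $A'^{(d')}$ and in $Z^{(d')}$, the squared entry of the edge between $g$ and $h$ has mean $|g||h|/(D'_gD'_h)\sim\db^{\,-2}$. Given its position in either matrix, this edge is moved with probability at most $2\eta$. Consequently
$$
\E\big(\|A'^{(d')}\|_F^2\,\big|\,\FF\big)=O(n/\db),\qquad
\E\big(\|A'^{(d')}-Z^{(d')}\|_F^2\,\big|\,\FF\big)=O(\eta\,n/\db).
$$
Since $d'_j\sim d_j$ uniformly, it also follows that $\|A'^{(d)}-A'^{(d')}\|_F^2=o_P(n/\db)$. Finally, by the definition of $\EE$, (A) and (\ref{par}),
$$
\|A''^{(d)}\|_F^2\le\frac n{\dmin}\max_j\frac{d''_j}{d_j}
=O\Big(\frac{n\varepsilon}{\dmin}+\frac{n\log n}{\dmin^2}\Big)=o(n/\db).
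$$
Thus $F(\sqrt{\db}\,A^{(d)})-F(H)\to0$ in probability, which proves the semicircle law. It implies $\sqrt{\db}\,\lambda_2\ge2-o_P(1)$ and $\sqrt{\db}\,\lambda_n\le-2+o_P(1)$. Step I supplies the opposite inequalities. \hfill$\square$

\paragraph{\sc Proof of Theorem \ref{thm:bip}}
Partition each side into $b$ cells as in Section 2.3, the two sides independently. Put $D=m/b$ and $\varepsilon=D^2/m$, and choose $b$ such that (\ref{par}) holds. Lemma \ref{lem:unif} and Proposition \ref{prop:dec} are unchanged. Lemma \ref{lem:part} holds with (a) and (b) applied to each side separately.

In Lemma \ref{lem:frozen}, take $j\in V_1$ and $k\in V_2$, and switch only with edges $(v,w)\in V_2\times V_1$. There are at least $m-2D-2\dmax^2\ge m/2$ choices. So (\ref{spread}) holds with $q_{jk}=2d_jd_k/m$ for pairs across the two sides, and the rest of that proof applies with $m$ in place of $M$.

In (\ref{onE}) we now have $|g|/D'_g\sim1/\db_i$ for $g\subset V_i$. The sum (\ref{rows}) is therefore asymptotic to $1/\db_2$ on $V_1$ and to $1/\db_1$ on $V_2$. By the second part of Theorem \ref{thm:LHY}, Lemma \ref{lem:ind} and (\ref{free}) hold with $\db_1^{\,-1/2}+\db_2^{\,-1/2}$ in place of $2/\sqrt{\db}$. This number is at least $\db^{\,-1/2}$, so all error terms remain negligible.

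Let $d_{(i)}$ be the restriction of $d$ to $V_i$, extended by zero. Then $s_2$ is given by (\ref{lam}) with $dd^\top/M$ replaced by $(d_{(1)}d_{(2)}^\top+d_{(2)}d_{(1)}^\top)/m$. The supremum is attained at some $f$ with $d_{(1)}^\top f=d_{(2)}^\top f=0$. Step I above now applies, because $2|d_{(1)}^\top u|\,|d_{(2)}^\top u|/m\le\tau$ by the Cauchy--Schwarz inequality. \hfill$\square$

\paragraph{\sc Proof of Proposition \ref{prop:sharp}}
(i) Here $\db=5a$, and the vertices of degree $a$ carry one tenth of the half-edges. In the configuration model, let $N$ count the vertices of degree $a$ whose half-edges are all matched to other vertices of degree $a$. Then $\E N\sim10^{-a}n/2$, which exceeds $n^{3/4}$ for large $n$.

Switching two pairs changes $N$ by at most $4$. Azuma's inequality for pairings (Wormald 1999, Theorem 2.19) gives $\Prob(N=0)\le2\exp(-n^{3/2}/(16M))$. The pairing is simple with probability $\exp(-O(\log^2n))$ by McKay (1985), and it is then distributed as $G$. So with probability tending to one, $G$ has a vertex of degree $a$ whose neighbors all have degree $a$.

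Let $f$ equal $\sqrt a$ at this vertex, $1$ at its neighbors and $0$ elsewhere. Then
$$
\|f\|_d^2=2a^2,\qquad f^\top Af\ge2a^{3/2},\qquad d^\top f\le2a^2 .
$$
By (\ref{lam}), $\lambda\ge a^{-1/2}-2a^2/M$, which is the claim.

\medskip
(ii) Put $\nu=n/2$ and $p=a/\nu$. Write the number of edges between the two degree classes as $x=\frac23a\nu(1+s)$. It is even, and the classes contain $e_1=a\nu-x/2$ and $e_2=(a\nu-x)/2$ edges. Testing (\ref{lam}) with the vector that equals $1$ on the vertices of degree $2a$ and $-2$ on the others gives $\lambda\ge|s|$. It suffices to show that $\Prob(|s|\le p/40)\to0$.

With $P=\binom\nu2$, the number of graphs with degrees $d$ and a given $x$ is at most
$$
U(x)=\binom{\nu^2}{x}\binom P{e_1}\binom P{e_2}.
$$
Up to factors $1+O(1/n)$, the three edge densities are $\frac23p(1+s)$, $\frac43p(1-s/2)$ and $\frac13p(1-2s)$. Hence, for $|s|\le p/20$ and large $n$,
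$$
\log\frac{U(x+2)}{U(x)}=\frac p3-\frac{9s}2+O\Big(p^2+\frac1n\Big)\ge\frac p{10}.
$$
Since $a^2\gg n$, there is a multiple $x_1$ of $\nu$ whose value of $s$ lies in $[p/25,p/20]$. Every $x$ with $|s|\le p/40$ is at least $pa\nu/200$ steps of size two below $x_1$. Therefore
$$
U(x)\le U(x_1)\exp\big(-a^3/(2000\nu)\big).
$$

For a lower bound on the total count, recall that among degree sequences with a given integer mean, the regular one has the most realizations. To see this, let $d_j\ge d_k+2$. Fix all edges except those from $\{j,k\}$ to the $r$ other vertices adjacent to exactly one of $j,k$, and fix this set of $r$ vertices. The number of completions is $\binom ri$ with $2i-r=d_j-d_k$. It does not decrease when one unit of degree moves from $j$ to $k$. The same argument applies within each side of a bipartite graph.

Now count the graphs with $x=x_1$ that are regular inside each class and between the classes. They have degrees $d$, and there are at least $U(x_1)(\nu+1)^{-4\nu}$ of them. Altogether,
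$$
\Prob(|s|\le p/40)\le n^2(\nu+1)^{4\nu}\exp\big(-a^3/(2000\nu)\big)\to0 ,
$$
because $a^3\gg n^2\log n$. \hfill$\square$

\section*{References}
\small
\begin{description}
\item[] {\sc Bandeira, A.S. and van Handel, R.} (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. {\sl Ann. Probab.} {\bf 44}, 2479--2506.
\item[] {\sc Bauerschmidt, R., Huang, J., Knowles, A. and Yau, H.-T.} (2020). Edge rigidity and universality of random regular graphs of intermediate degree. {\sl Geom. Funct. Anal.} {\bf 30}, 693--769.
\item[] {\sc Benaych-Georges, F., Bordenave, C. and Knowles, A.} (2019). Largest eigenvalues of sparse inhomogeneous Erd\H{o}s--R\'enyi graphs. {\sl Ann. Probab.} {\bf 47}, 1653--1676.
\item[] {\sc Bilu, Y. and Linial, N.} (2006). Lifts, discrepancy and nearly optimal spectral gap. {\sl Combinatorica} {\bf 26}, 495--519.
\item[] {\sc Brito, G., Dumitriu, I. and Harris, K.D.} (2022). Spectral gap in random bipartite biregular graphs and applications. {\sl Combin. Probab. Comput.} {\bf 31}, 229--267.
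\item[] {\sc Broder, A.Z., Frieze, A.M., Suen, S. and Upfal, E.} (1999). Optimal construction of edge-disjoint paths in random graphs. {\sl SIAM J. Comput.} {\bf 28}, 541--573.
\item[] {\sc Chatterjee, S.} (2006). A generalization of the Lindeberg principle. {\sl Ann. Probab.} {\bf 34}, 2061--2076.
\item[] {\sc Chung, F., Lu, L. and Vu, V.} (2004). The spectra of random graphs with given expected degrees. {\sl Internet Math.} {\bf 1}, 257--275.
\item[] {\sc Cook, N., Goldstein, L. and Johnson, T.} (2018). Size biased couplings and the spectral gap for random regular graphs. {\sl Ann. Probab.} {\bf 46}, 72--125.
\item[] {\sc Dembo, A., Lubetzky, E. and Zhang, Y.} (2021). Empirical spectral distributions of sparse random graphs. In {\sl In and Out of Equilibrium 3}. Birkh\"auser.
\item[] {\sc Friedman, J.} (2008). A proof of Alon's second eigenvalue conjecture and related problems. {\sl Mem. Amer. Math. Soc.} {\bf 195}.
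\item[] {\sc van Handel, R.} (2025). On the subgaussian comparison theorem. arXiv:2512.18588.
\item[] {\sc He, Y.} (2024). Spectral gap and edge universality of dense random regular graphs. {\sl Comm. Math. Phys.} {\bf 405}.
\item[] {\sc Hoeffding, W.} (1963). Probability inequalities for sums of bounded random variables. {\sl J. Amer. Statist. Assoc.} {\bf 58}, 13--30.
\item[] {\sc Kim, I., Balakrishnan, S. and Wasserman, L.} (2022). Minimax optimality of permutation tests. {\sl Ann. Statist.} {\bf 50}, 225--251.
\item[] {\sc Kim, J.H. and Vu, V.} (2004). Sandwiching random graphs: universality between random graph models. {\sl Adv. Math.} {\bf 188}, 444--469.
\item[] {\sc Lata{\l}a, R., van Handel, R. and Youssef, P.} (2018). The dimension-free structure of nonhomogeneous random matrices. {\sl Invent. Math.} {\bf 214}, 1031--1080.
\item[] {\sc McKay, B.D.} (1981). Subgraphs of random graphs with specified degrees. {\sl Congr. Numer.} {\bf 33}, 213--223.
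\item[] {\sc McKay, B.D.} (1985). Asymptotics for symmetric 0-1 matrices with prescribed row sums. {\sl Ars Combin.} {\bf 19A}, 15--25.
\item[] {\sc Rohde, A.} (2009). Optimal calibration for multiple testing against local inhomogeneity in higher dimension. arXiv preprint.
\item[] {\sc Sarid, A.} (2023). The spectral gap of random regular graphs. {\sl Random Structures Algorithms} {\bf 63}, 557--587.
\item[] {\sc Tikhomirov, K. and Youssef, P.} (2019). The spectral gap of dense random regular graphs. {\sl Ann. Probab.} {\bf 47}, 362--419.
\item[] {\sc Vu, V.} (2008). Random discrete matrices. In {\sl Horizons of Combinatorics}, 257--280. Springer.
\item[] {\sc Wormald, N.C.} (1999). Models of random regular graphs. In {\sl Surveys in Combinatorics 1999}, 239--298. Cambridge University Press.
\item[] {\sc Zhu, Y.} (2023). On the second eigenvalue of random bipartite biregular graphs. {\sl J. Theoret. Probab.} {\bf 36}, 1269--1303.
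\end{description}

\end{document}
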